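\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\wG}{\widehat G}
\newcommand{\wD}{\widehat D}
\newcommand{\C}{\mathcal C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}[1]{\langle #1\rangle}
\newenvironment{stmt}[1]{\bigskip\noindent\textbf{#1.}\ \slshape}{\par\medskip}
\newenvironment{pf}{\noindent\textbf{Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{The Gysin sequence and the integral cohomology of adjoint Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan computed the integral cohomology rings of $PSU(n)$, $PSp(n)$, $PE_6$ and $PE_7$ by Schubert calculus. We give a short proof that makes no use of flag manifolds. For the classical groups the relations are obtained by applying the translation action to the orientation class, and they come out in closed form. Three details of the original statement are corrected.

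\begin{description}
\item[Mathematics Subject Classification:] 57T10, 57T15
\item[Key words and phrases:] Adjoint Lie groups; Cohomology; Gysin sequence
\end{description}
\end{abstract}

\section{Introduction}

Cohomology has integer coefficients when none are shown. For a prime $p$ we write $r_p$ for reduction mod $p$, $\beta_p$ for the integral Bockstein, $\delta_p=r_p\beta_p$, and $\sigma_p(X)$ for the $p$--primary ideal of $H^*(X)$. The symbol $\Delta(u_1,\dots,u_m)$ denotes the free module on the square--free monomials in the $u_i$, and $R^+$ is the part of a graded ring $R$ in positive degrees.

Let $G$ be one of the groups in Table 1.1, with center $\Z_q$, and let $c:G\to PG=G/\Z_q$ be the covering of its adjoint form. The rational cohomology of $G$ is exterior on generators of degrees $2s-1$, $s\in D(G)$.

\begin{center}
\textbf{Table 1.1.} Centers and degrees

\smallskip
{\small
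\begin{tabular}{l|l|l|l|l}
\hline\hline
$G$ & $SU(n)$ & $Sp(n)$ & $E_6$ & $E_7$\\ \hline
$q$ & $n$ & $2$ & $3$ & $2$\\ \hline
$D(G)$ & $2,3,\dots,n$ & $2,4,\dots,2n$ & $2,5,6,8,9,12$ & $2,6,8,10,12,14,18$\\ \hline
\end{tabular}}
\end{center}

The main results of Duan's paper \cite[Theorems 4.7 and 4.12]{D1} present the rings $H^*(PG)$ by generators and relations. His proof runs through a Schubert presentation of $H^*(G/T)$, the spectral sequence of $G\to G/T$, and calculations with explicit polynomials. We prove these presentations anew as Theorems 3.1, 3.2 and 4.6. They have to be amended in three places, listed in Section 5. Apart from general facts of topology and Lie theory, we quote only the classical results on the cohomology of the $1$--connected group $G$.

The starting point is the same as in \cite{D1}. Put $\wG=[G\times S^1]/\Z_q$. The projection $C:\wG\to PG$ is a principal circle bundle. Let $\omega\in H^2(PG)$ be its Euler class, and write its Gysin sequence as
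\begin{equation}
\cdots\xrightarrow{\ \omega\ }H^k(PG)\xrightarrow{C^*}H^k(\wG)\xrightarrow{\ \theta\ }H^{k-1}(PG)\xrightarrow{\ \omega\ }H^{k+1}(PG)\to\cdots.\tag{1.1}
\end{equation}

\begin{stmt}{Lemma 1.1}
i) The character $\chi:\wG\to S^1$, $[g,z]\mapsto z^q$, is a trivial bundle with fiber $G$.

ii) In degrees $\le2$ the cohomology of $PG$ is that of $B\Z_q$, for any coefficients. The group $H^2(PG)=\Z_q$ is generated by $\omega$.

iii) The map $c^*$ is an isomorphism over $\mathbb Q$, and over $\F_p$ if $p\nmid q$.
\end{stmt}

\begin{pf}
A principal bundle over a circle with connected structure group is trivial, whence i). Since $G$ is $2$--connected, the first claim of ii) follows from the fibration $G\to PG\to B\Z_q$, and the second from (1.1) and $H^2(\wG)=0$. For iii) use the transfer, noting that the deck transformations are homotopic to the identity.
\end{pf}

For the classical groups the difficulty in (1.1) is to evaluate $\theta$ on products. Our observation is that $\theta$ commutes with the action of $\wG$ by translations, and sends orientation class to orientation class. All values of $\theta$ can therefore be read off from the expansion of a single product. For $E_6$ and $E_7$ the torsion has prime exponent, so that it is enough to know the mod $p$ algebras with their Bocksteins. These are deduced from those of $G$ by a comparison of degrees for $E_6$, and by a fibration with fiber $\mathbb RP^3$ for $E_7$.

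Section 2 proves the product formula, and Section 3 applies it to $PSp(n)$ and $PSU(n)$. The exceptional groups occupy Section 4. Earlier work is discussed in Section 5.

\section{The action of $\wG$ on $PG$}

In Sections 2 and 3, $G$ is $SU(n)$ or $Sp(n)$, and $N$ is $n$ or $2n$ respectively. We regard $\wG$ as the subgroup $G\cdot S^1$ of $U(N)$, and put $D=D(G)$ and $\wD=\{1\}\cup D$. Let $\mu:\wG\times PG\to PG$ be the action by left translations.

\subsection{Construction of odd classes}

Let $E\to B\wG$ be the universal bundle, and identify $\wG$ with the fiber over the base point $*$. The space $B=E/S^1$ contains $PG$ and is a classifying space for the circle. Thus $H^*(B)=\Z[\omega]$, where the Euler class $\omega$ of $E\to B$ extends the class $\omega$ above. The pair $(B,PG)$ gives an exact sequence
\begin{equation}
0\to H^{odd}(PG)\xrightarrow{\ \partial\ }H^{even}(B,PG)\xrightarrow{\ \epsilon\ }\Z[\omega].\tag{2.1}
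\end{equation}

Consider in $H^*(B\wG,*)$ the class $c_1(\chi)$ and the Chern classes $c_k$, $k\in D$, of $\mathbb C^N$. Denote their pull--backs to $(B,PG)$ by $y_1$ and $y_k$. Restricting the two representations to the scalars gives
\begin{equation}
\epsilon(y_1)=q\omega,\qquad \epsilon(y_k)=\tbinom Nk\omega^k\quad(k\in D).\tag{2.2}
\end{equation}
The pull--backs of the same classes to $(E,\wG)$ have the form $\partial\xi_k$, where $\xi_k\in H^{2k-1}(\wG)$, $k\in\wD$. Being cohomology suspensions, the $\xi_k$ are primitive. Those with $k\in D$ restrict to exterior generators of $H^*(G)$ \cite{B1}, and $\xi_1$ comes from a generator of $H^1(S^1)$. By Lemma 1.1, $H^*(\wG)=\Lambda(\xi_k)_{k\in\wD}$.

For a homogeneous linear form $P=\sum m_jy_j$ with $m_j\in\Z[\omega]$, put $\eta(P)=\sum\xi_j\otimes m_j$. Call $P$ a \textsl{syzygy} if $\epsilon(P)=0$. In that case (2.1) gives a unique class $\rho(P)\in H^{odd}(PG)$ with $\partial\rho(P)=P$.

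\begin{stmt}{Lemma 2.1}
For a syzygy $P$ one has $\mu^*\rho(P)=1\otimes\rho(P)+\eta(P)$.
\end{stmt}

\begin{pf}
The action $\mu$ extends to the map of pairs
\[
\phi:(E\times PG,\ \wG\times PG)\to(B,PG),\qquad \phi(e,gS^1)=egS^1 .
\]
Its composite with $B\to B\wG$ depends only on $e$, so $\phi^*y_j=\partial\xi_j\otimes1$. Since $E$ is contractible and $\phi$ is the inclusion on $\{1\}\times PG$, we have $\phi^*\omega=1\otimes\omega$. Hence $\partial\mu^*\rho(P)=\phi^*P=\partial\eta(P)$. So $\mu^*\rho(P)-\eta(P)$ extends over $E\times PG$, and has the form $1\otimes a$. Restriction to $\{1\}\times PG$ shows that $a=\rho(P)$.
\end{pf}

To compute squares, write $P$ as a polynomial in $\omega$, $y_1$ and the Chern roots $t_1,\dots,t_N$. Then $\epsilon$ is the substitution $y_1=q\omega$, $t_i=\omega$. For $SU(n)$ we dispense with the variable $y_1$, since $y_1=\sum t_i$. Let $\Phi$ be the ring map that sends each variable $v$ to $v+v^2$. The polynomial $\Phi P$ is symmetric in the $t_i$ and vanishes at $y_1=t_1=\dots=t_N=0$. So it defines a class in $H^*(B,PG)$, which reduces mod $2$ to the total Steenrod square of $P$.

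\begin{stmt}{Lemma 2.2}
Let $P$ be a syzygy of degree $2k$. The coefficient of $\omega^{2k-1}$ in $\epsilon(\Phi P)$ is an even integer $2a$, and $\rho(P)^2=a\,\omega^{2k-1}$.
\end{stmt}

\begin{pf}
Put $\rho=\rho(P)$, and let $P'$ be the component of $\Phi P$ in degree $4k-2$. The coefficient is even because $r_2\epsilon(P')=Sq^{2k-2}r_2\epsilon(P)=0$. On $B$ we can therefore write $P'=2w+du$ at the level of cochains, where $P'$ vanishes on $PG$ and the cocycle $w$ represents $a\omega^{2k-1}$. The restriction of $u$ to $PG$ is a cocycle mod $2$. Its class $\bar u$ satisfies
\[
\beta_2\bar u=-a\omega^{2k-1},\qquad \partial\bar u=r_2P'=\partial\,Sq^{2k-2}r_2\rho .
\]
As (2.1) is also exact mod $2$, we get $\bar u=Sq^{2k-2}r_2\rho$. Finally, an integral cocycle $v$ of odd degree satisfies $d(v\cup_1v)=\pm2\,v\cup v$ \cite{St}. This says that $\beta_2Sq^{2k-2}r_2\rho=\pm\rho^2$, and signs are immaterial for classes killed by $2$.
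\end{pf}

\subsection{A product formula for $\theta$}

Suppose that for each $k\in D$ we are given a syzygy $P_k$ of degree $2k$. Let $a_k\in\Z$ be the coefficient of $y_k$ in $P_k$, and assume that
\begin{equation}
\textstyle\prod_{k\in D}a_k=q.\tag{2.3}
\end{equation}
Put $\rho_{2k-1}=\rho(P_k)$ and $\eta_k=\eta(P_k)$. Write $\rho_K=\prod_{k\in K}\rho_{2k-1}$ and $\xi_I=\prod_{k\in I}\xi_k$, the factors being in increasing order.

Let $A=\Z[\omega]\otimes\Lambda(\rho_{2k-1})_{k\in D}$ be the free algebra on symbols with these names. Let $f:A\to H^*(PG)$ be the $\Z[\omega]$--linear map that evaluates the monomials $\rho_K$. Define $\Theta_I\in A$ by the following expansion in $H^*(\wG)\otimes A$:
\begin{equation}
\Pi:=\prod_{k\in D}(\rho_{2k-1}+\eta_k)=\sum_{I\subseteq\wD}\xi_{\wD\setminus I}\otimes\Theta_I .\tag{2.4}
\end{equation}
Let $M\subset A$ be the $\Z[\omega]$--module spanned by the coefficients $\Theta_I$ of $\Pi$. It does not change if we expand $\Pi$ with respect to another basis of $\bigoplus\Z[\omega]\xi_k$.

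\begin{stmt}{Theorem 2.3}
i) $C^*\rho_{2k-1}=a_k\xi_k$. The torsion ideal of $H^*(PG)$ is $\id\omega$, and the $\rho_K$ form a basis modulo torsion.

ii) $\theta(\xi_I)=\pm f(\Theta_I)$ for every $I\subseteq\wD$.

iii) The map $f$ is onto, and its kernel is $\omega M$.
\end{stmt}

\begin{pf}
i) The first formula is the restriction of Lemma 2.1 to $\wG\times\{1\}$. By (2.3), $c^*\rho_D$ is $q$ times an orientation class of $G$. Since $c$ has degree $q$, the class $\rho_D$ is an orientation class of $PG$. Squares of odd classes are torsion, so the Poincar\'e pairing of $\rho_K$ and $\rho_L$ is $\pm1$ if $L=D\setminus K$, and $0$ otherwise. By Lemma 1.1 iii) the $\rho_K$ therefore form a rational basis. The coordinates of an integral class in this basis are pairings, hence integers.

The ideal $\id\omega$ is torsion because $q\omega=0$. Conversely, $H^*(\wG)$ is torsion free, so every torsion class lies in $\ker C^*=\id\omega$.

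ii) By (1.1), $\theta$ is onto in the top degree, so $\theta(\xi_{\wD})=\pm\rho_D$. The multiplication of $\wG$ is a map of circle bundles from $1\times C$ to $C$, and it covers $\mu$. The Gysin sequence is natural and the $\xi_k$ are primitive, so
\[
\pm\mu^*\rho_D=(1\otimes\theta)\prod_{k\in\wD}(\xi_k\otimes1+1\otimes\xi_k)=\sum_I\pm\,\xi_{\wD\setminus I}\otimes\theta(\xi_I).
\]
On the other hand $\mu^*\rho_D=(1\otimes f)\Pi$ by Lemma 2.1, since no $\rho_{2k-1}$ is repeated in the expansion of $\Pi$. Compare coefficients.

iii) Surjectivity follows from i) by induction on the degree. By ii) and (1.1), $f(M)$ is the annihilator of $\omega$, so $\omega M\subseteq\ker f$. Conversely let $f(a)=0$. By i), $a=\omega a'$. Then $f(a')$ is killed by $\omega$, so $a'-m\in\ker f$ for some $m\in M$. By induction on the degree $a'-m\in\omega M$. Hence $a'\in M$.
\end{pf}

\section{The integral cohomology of $PSp(n)$ and $PSU(n)$}

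It remains to choose the syzygies. In both cases we first replace $y_k$ by a form
\[
\bar y_k=y_k+\textstyle\sum_{j<k}b_j\,\omega^{k-j}y_j,\qquad b_j\in\Z,
\]
for which $\epsilon(\bar y_k)$ is simple. The elements $\bar\xi_k=\eta(\bar y_k)$ are then a basis of $\bigoplus\Z[\omega]\xi_k$. The only arithmetic needed is
\begin{equation}
\tbinom Nk=\tfrac Nk\tbinom{N-1}{k-1},\qquad \tbinom{N-1}{k-1}\equiv(-1)^{k-1}\bmod p\quad\text{if }p^s\mid N,\ 1\le k\le p^s.\tag{3.1}
\end{equation}
The congruence holds because $(1+t)^N\equiv1$ modulo $\id{p,t^{p^s}}$.

\subsection{The group $PSp(n)$}

Let $h$ be the largest power of $2$ dividing $2n$. By (3.1), for $1\le k\le h$ the numbers $\binom{2n}k$ and $h/k$ have the same $2$--adic valuation. Put
\[
\bar y_k=y_k-\left\lfloor\tfrac12\tbinom{2n}k\right\rfloor\omega^{k-1}y_1\quad(2\le k\le h),\qquad
\bar y_k=y_k-\tbinom{2n}k\omega^{k-h}\bar y_h\quad(k>h).
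\]
Then $\epsilon(\bar y_h)=\omega^h$, and $\epsilon(\bar y_k)=0$ for the other $k\in D$. Condition (2.3) holds for the syzygies
\[
P_h=2\bar y_h-\omega^{h-1}y_1,\qquad P_k=\bar y_k\quad(k\ne h).
\]

\begin{stmt}{Theorem 3.1}
$H^*(PSp(n))=\Delta(\rho_3,\rho_7,\dots,\rho_{4n-1})\oplus\sigma_2(PSp(n))$, where
\[
\sigma_2(PSp(n))=\frac{\F_2[\omega]^+\otimes\Delta(\rho_3,\rho_7,\dots,\rho_{4n-1})}{\id{\omega^h,\ \omega\rho_{2h-1}}}.
\]
All the odd generators have square zero, except that $\rho_{h-1}^2=\omega^{h-1}$ if $n$ is even.
\end{stmt}

\begin{pf}
Here
\[
\Pi=\pm(\rho_{2h-1}+2\bar\xi_h-\omega^{h-1}\xi_1)\prod_{k\ne h}(\rho_{2k-1}+\bar\xi_k).
\]
So $M$ is spanned by $\rho_{2h-1}\rho_K$, $2\rho_K$ and $\omega^{h-1}\rho_K$, where $h\notin K$. Theorem 2.3 gives everything but the squares.

By Lemma 2.2, $\rho_{2k-1}^2$ is a multiple of $\omega^{2k-1}$, hence zero for $k\ge h$. For $k<h$ write $\binom{2n}k=2b$. Then
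\[
\epsilon(\Phi P_k)=2b(\omega+\omega^2)^k-b(\omega+\omega^2)^{k-1}(2\omega+4\omega^2)=-2b\,\omega^{k+1}(1+\omega)^{k-1}.
\]
Thus $\rho_{2k-1}^2=(k-1)b\,\omega^{2k-1}$. Now $k$ is even, and $b$ is odd exactly when $k=h/2$. This value of $k$ lies in $D$ exactly when $n$ is even.
\end{pf}

\subsection{The group $PSU(n)$}

For a prime $p\mid n$ let $Q_p$ be the set of powers $p,p^2,\dots$ that divide $n$, and let $Q=\bigcup Q_p$. We can arrange that
\begin{equation}
\epsilon(\bar y_k)=\tfrac nk\,\omega^k\ \text{ for }k\in\{1\}\cup Q,\qquad \epsilon(\bar y_k)=0\ \text{ otherwise}.\tag{3.2}
\end{equation}
Indeed, take $\bar y_1=y_1$ and argue by induction on $k$. If $k\in Q_p$, then $\binom nk-\frac nk$ is a multiple of $\frac n{k/p}$ by (3.1), and we subtract a multiple of $\bar y_{k/p}$ from $y_k$. If $k\notin Q$, then $\binom nk$ is a multiple of $n/\gcd(n,k)$ by (3.1). This number is the greatest common divisor of the $n/j$, where $j\in\{1\}\cup Q$ divides $k$. All these $j$ are less than $k$, and we subtract a combination of the corresponding $\bar y_j$.

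By (3.2) the following are syzygies, and they satisfy (2.3):
\[
P_k=p\,\bar y_k-\omega^{k-k/p}\,\bar y_{k/p}\quad(k\in Q_p),\qquad P_k=\bar y_k\quad(k\in D\setminus Q).
\]

Write $n=p^rn'$ with $p\nmid n'$. For a nonempty subset $I=\{p^{i_0}<\dots<p^{i_m}\}$ of $\{1\}\cup Q_p$, define $\vartheta_I\in A$ by
\begin{equation}
\vartheta_I=p^{\,r-i_m}\,\omega^{p^{i_0}-1}\prod_{a=1}^m\Bigl(\ \sum_{i_{a-1}<j\le i_a}p^{\,j-1-i_{a-1}}\,\omega^{p^{i_a}-p^j}\rho_{2p^j-1}\Bigr).\tag{3.3}
\end{equation}

\begin{stmt}{Theorem 3.2}
$H^*(PSU(n))=\Lambda(\rho_3,\rho_5,\dots,\rho_{2n-1})\oplus\bigoplus_{p\mid n}\sigma_p(PSU(n))$, where
\[
\sigma_p(PSU(n))=\frac{\Z[\omega]^+\otimes\Lambda(\rho_3,\rho_5,\dots,\rho_{2n-1})}{\id{\omega\vartheta_I\mid\emptyset\ne I\subseteq\{1\}\cup Q_p}},
\]
and $\omega$ stands here for its $p$--primary component. Moreover $\theta(\xi_I)=\pm n'f(\vartheta_I)$ for these $I$.
\end{stmt}

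\begin{pf}
The map $\Phi$ commutes with the substitution $t_i=\omega$, so $\epsilon(\Phi P_k)=0$. By Lemma 2.2 all $\rho_{2k-1}^2$ vanish, and $f$ is a ring map. By Theorem 2.3 the torsion ideal is $\omega A/\omega M$, and $\sigma_p$ is its localization at $p$.

Put $u_s=\bar\xi_{p^s}$ for $0\le s\le r$. Then $\Pi=\pm\Pi_p\prod_{k\in D\setminus Q_p}(\rho_{2k-1}+\eta_k)$, where
\[
\Pi_p=\prod_{s=1}^r\bigl(\rho_{2p^s-1}+p\,u_s-\omega^{p^s-p^{s-1}}u_{s-1}\bigr).
\]
The $u_s$ and the $\eta_k$, $k\in D\setminus Q_p$, are obtained from the $\bar\xi_k$ by a triangular matrix of determinant $n'$. So they form a basis after localization at $p$. In this basis the coefficients of $\Pi$ are, up to sign, the coefficients of $\Pi_p$ multiplied by arbitrary monomials $\rho_K$ with $K\subseteq D\setminus Q_p$. The localized kernel of $f$ is an ideal, so it is generated by $\omega$ times the coefficients of $\Pi_p$.

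We claim that the coefficient of $\prod_{p^s\notin I}u_s$ in $\Pi_p$ is $\pm\vartheta_I$. (For $I=\emptyset$ it is zero, as there are only $r$ factors.) Set $u_{i_0}=\dots=u_{i_m}=0$. The factors fall into blocks that involve disjoint sets of the $u_s$.
\begin{quote}
a) The factors with $s\le i_0$ must all supply their last term. They give $\pm\omega^{p^{i_0}-1}$.

b) The factors with $s>i_m$ must all supply their middle term. They give $p^{r-i_m}$.

c) Among the factors with $i_{a-1}<s\le i_a$ exactly one, say the one with $s=j$, supplies its first term. The earlier ones then supply their middle term and the later ones their last term. Moving $\rho_{2p^j-1}$ to the right end of the block cancels the minus signs. This gives the $a$--th sum in (3.3).
\end{quote}
The claim follows. Since $\vartheta_{\{1\}}=p^r$, the quotient in the theorem is equal to its own localization, and the formula for $\sigma_p$ is proved.

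Finally, the $\bar\xi_k$ with $k\in D\setminus Q_p$ do not occur in $\Pi_p$, and they are as many as the remaining factors of $\Pi$. So the coefficient of $\bar\xi_{\wD\setminus I}$ in $\Pi$ is $\pm n'\vartheta_I$. It differs from $\Theta_I$ by an element of $\omega M$, because $\bar\xi_k\equiv\xi_k\bmod\omega$. Apply Theorem 2.3 ii) and iii).
\end{pf}

\noindent\textbf{Example 3.3.} For $m\ge1$, separating the term $j=i_m$ of the last sum in (3.3) gives
\[
\vartheta_I=\tfrac1p\,\vartheta_{I'}\,\rho_{2p^{i_m}-1}+\tfrac1p\,\omega^{p^{i_m}-p^{i_m-1}}\vartheta_{I''}.
\]
Here $I'=I\setminus\{p^{i_m}\}$ and $I''=I'\cup\{p^{i_m-1}\}$, and the last term is omitted if $p^{i_m-1}\in I'$. This is the recurrence of \cite[Proposition 4.8]{D1}, which (3.3) therefore solves. For $n=8$ one finds, in agreement with \cite[Example 4.9]{D1},
\[
\vartheta_{\{1,2,4\}}=2\rho_3\rho_7,\quad\vartheta_{\{1,2,8\}}=\rho_3(\omega^4\rho_7+2\rho_{15}),\quad\vartheta_{\{1,4,8\}}=(\omega^2\rho_3+2\rho_7)\rho_{15}.
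\]

\section{The integral cohomology of $PE_6$ and $PE_7$}

\subsection{The $1$--connected groups}

We quote the following results of Borel and Araki \cite{B3,A1,A2}; see \cite[Chapter VII]{MT}. The groups $E_6$ and $E_7$ have no $p$--torsion for $p\ge5$. With $\deg e_i=i$,
\begin{align*}
H^*(E_6;\F_2)&=\F_2[e_3]/\id{e_3^4}\otimes\Lambda(e_5,e_9,e_{15},e_{17},e_{23}),\\
H^*(E_7;\F_2)&=\F_2[e_3,e_5,e_9]/\id{e_3^4,e_5^4,e_9^4}\otimes\Lambda(e_{15},e_{17},e_{23},e_{27}),\\
H^*(E_6;\F_3)&=\F_3[e_8]/\id{e_8^3}\otimes\Lambda(e_3,e_7,e_9,e_{11},e_{15},e_{17}),\\
H^*(E_7;\F_3)&=\F_3[e_8]/\id{e_8^3}\otimes\Lambda(e_3,e_7,e_{11},e_{15},e_{19},e_{27},e_{35}).
\end{align*}
For $p=2$ one has $e_5=Sq^2e_3$, $e_9=Sq^4e_5$ and $e_{17}=Sq^8e_9$. For $p=3$ one has $e_8=\delta_3e_7$.

We shall bring these algebras, and those of the adjoint groups, to the form
\begin{equation}
\begin{gathered}
S\otimes\Delta(\zeta_{2t-1})_{t\in T}\otimes\Delta(z_d)_{d\in L},\qquad S=\F_p[x_t]_{t\in T}/\id{x_t^{k_t}},\\
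\delta_p\zeta_{2t-1}=x_t,\qquad\delta_pz_d=0,
\end{gathered}\tag{4.1}
\end{equation}
where $\deg x_t=2t$, $\deg\zeta_i=\deg z_i=i$, and the data are those of Table 4.1. It is part of this form that the odd generators have square zero, with these exceptions for $p=2$:
\begin{equation}
z_3^2=x_3,\qquad\zeta_{2t-1}^2=x_{2t-1}\ \text{ if }2t-1\in T.\tag{4.2}
\end{equation}

\begin{center}
\textbf{Table 4.1.} The data in (4.1)

\smallskip
\begin{tabular}{l|l|l|l}
\hline\hline
 & $T$ & $k_t$ & $L$\\ \hline
$(E_6,2)$ & $3$ & $2$ & $3,9,15,17,23$\\
$(E_6,3)$ & $4$ & $3$ & $3,9,11,15,17$\\
$(E_7,2)$ & $3,5,9$ & $2,2,2$ & $3,15,23,27$\\
$(E_7,3)$ & $4$ & $3$ & $3,11,15,19,27,35$\\ \hline
$(PE_6,3)$ & $1,4$ & $9,3$ & $3,9,11,15$\\
$(PE_7,2)$ & $1,3,5,9$ & $2,2,2,2$ & $15,23,27$\\ \hline
\end{tabular}
\end{center}

By the K\"unneth formula, the $\delta_p$--cohomology of a complex of the form (4.1) has as a basis the square--free products of the elements
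\begin{equation}
x_t^{k_t-1}\zeta_{2t-1}\quad(t\in T),\qquad z_d\quad(d\in L).\tag{4.3}
\end{equation}
In every row of the table their degrees are the numbers $2s-1$, $s\in D(G)$, each taken once.

\begin{stmt}{Lemma 4.1}
The algebras $H^*(E_6;\F_p)$ and $H^*(E_7;\F_p)$, $p=2,3$, have the form (4.1), with $\zeta_{2t-1}=e_{2t-1}$.
\end{stmt}

\begin{pf}
Put $x_t=\delta_pe_{2t-1}$. For $p=2$ this is $Sq^1Sq^{t-1}e_t=e_t^2$. So the algebra has the form (4.1) with $e_d$ in place of $z_d$, except that the $e_d$ need not be $\delta_p$--cocycles.

Suppose that those of degree less than $d$ have been replaced by cocycles. Together with the $x_t$ and $\zeta_{2t-1}$ they generate a subcomplex $H'$, which contains everything in degrees $\le d$ except for $e_d$. By (4.3) the cohomology of $H'$ in degree $d$ has dimension $b_d-1$, where $b_d$ is the Betti number of $G$. The $\delta_p$--cohomology of a finite complex always has dimension at least $b_d$ in degree $d$. Hence there is a cocycle $z_d\in e_d+H'$.

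For $p=2$ we have $z_3=e_3$. Every square lies in $S$, and $S$ vanishes in degree $2d$ for the other $d\in L$. So (4.2) holds.
\end{pf}

\subsection{The mod $p$ cohomology of the adjoint groups}

By Lemma 1.1 iii) the rows $(E_6,2)$ and $(E_7,3)$ also describe the adjoint groups. In the two remaining cases $p=q$. We put $x_1=\omega$, and let $\zeta_1\in H^1(PG;\F_p)$ be the generator with $\beta_p\zeta_1=\omega$.

\begin{stmt}{Lemma 4.2}
The algebra $H=H^*(PE_6;\F_3)$ has the form (4.1).
\end{stmt}

\begin{pf}
By Borel's theorem \cite{B1}, a finite--dimensional connected commutative Hopf algebra over $\F_3$ is, as an algebra, a tensor product of exterior algebras on odd generators and of truncated polynomial algebras on even generators, whose heights are powers of $3$. With Lemma 1.1 ii) this gives
\[
H=\Lambda(\zeta_1)\otimes\F_3[\omega]/\id{\omega^h}\otimes H'
\]
for a subalgebra $H'$ and some $h\in\{3,9,27,\dots\}$. The Gysin sequence becomes
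\[
0\to H/\id\omega\xrightarrow{C^*}H^*(\wG;\F_3)\xrightarrow{\ \theta\ }\omega^{h-1}H\to0 .
\]
Thus $\im C^*$ is a subalgebra of half the total dimension, and $2h-1$ is the first degree in which it is not everything. So $H^*(\wG;\F_3)$ has an indecomposable element of degree $2h-1$. Its generators have degrees $1,3,7,8,9,11,15,17$, which forces $h=9$. Hence $\im C^*$ contains all the generators but the last and, by dimension, is generated by them. It follows that $\ker c^*=\id{\zeta_1,\omega}$, and that $c^*$ identifies $H'$ with
\[
\F_3[x_4]/\id{x_4^3}\otimes\Lambda(\zeta_7,z_3,z_9,z_{11},z_{15}).
\]

We now adjust the generators of $H'$ modulo $\id{\zeta_1,\omega}$. Let $z$ be one of the $z_d$. Then $\delta_3z\in\ker c^*$, say $\delta_3z=\zeta_1a'+\omega b$. After replacing $z$ by $z-\zeta_1b$ we have $\delta_3z=\zeta_1a$ for some $a$. Now
\[
0=\zeta_1\,\delta_3\delta_3z=\omega\zeta_1a .
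\]
A multiple of $\zeta_1$ that is killed by $\omega$ lies in $\zeta_1\omega^8H$, which begins in degree $17$. Since $\deg z\le15$, we conclude that $\delta_3z=0$.

Finally replace $x_4$ by $\delta_3\zeta_7$. Its cube is still zero. Indeed, cubing is additive in even degrees, and $H^8$ is spanned by the old $x_4$, by $\omega^4$, and by monomials with an odd factor, all of which have cube zero. The new elements generate $H$ and satisfy the old relations, so they give the required presentation.
\end{pf}

\begin{stmt}{Lemma 4.3}
The algebra $H^*(PE_7;\F_2)$ has the form (4.1).
\end{stmt}

\begin{pf}
Number the Dynkin diagram so that $1,3,4,5,6,7$ is a chain and $2$ is joined to $4$. No two of the vertices $2,5,7$ are adjacent. So the corresponding root subgroups $SU(2)$ commute, and their diagonal is a homomorphism $j:SU(2)\to E_7$.

Every vertex has an even number of neighbors among $2,5,7$. Hence every root is even on $\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee$, and $j(-1)$ is central. It is not the identity, because the simple coroots are a basis of the unit lattice. Thus $j$ is an embedding whose image contains the center. Each root subgroup represents a generator of $\pi_3(E_7)=\Z$ \cite{BS}. So $j$ represents an odd multiple of a generator, and $j^*z_3\ne0$.

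Let $Y=E_7/j(SU(2))$ and $H'=H^*(Y;\F_2)$. The Leray--Hirsch theorem applies to both bundles $S^3\to E_7\to Y$ and $\mathbb RP^3\to PE_7\to Y$. For the second, note that $\zeta_1$ classifies the double covering and so is nonzero on the fiber. We obtain
\[
H^*(E_7;\F_2)=H'\oplus z_3H',\qquad H^*(PE_7;\F_2)=\textstyle\bigoplus_{i=0}^3\zeta_1^iH'.
\]
By the first formula, $H'$ vanishes in degrees $1$ to $4$ and contains $\zeta_5$. Being closed under Steenrod squares, it also contains $\zeta_9,\zeta_{17},x_3,x_5,x_9$.

Replace $z_{15},z_{23},z_{27}$ by their components in $H'$. These are cocycles, since $\delta_2$ preserves both summands, and they have square zero by the last step of Lemma 4.1. Counting dimensions, $H'$ is the algebra (4.1) for $(E_7,2)$ with $z_3$ omitted. By the second formula $H^4(PE_7;\F_2)=0$. Since $\zeta_1^2=\delta_2\zeta_1=x_1$, we get $x_1^2=0$, and the lemma follows.
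\end{pf}

\subsection{Passage to integer coefficients}

Let $G=E_6$ or $E_7$, and let $p=2$ or $3$. We now know that $H^*(PG;\F_p)$ has the form (4.1). By Lemma 1.1 iii) there is no torsion at other primes.

\begin{stmt}{Lemma 4.4}
i) The map $r_p$ is an isomorphism from $\sigma_p(PG)$ onto $\im\delta_p$.

ii) There are classes $\rho_{2s-1}\in H^{2s-1}(PG)$, $s\in D(G)$, whose square--free products are a basis modulo torsion, and such that for both primes $r_p\rho_{2s-1}$ is the element of degree $2s-1$ in (4.3).
\end{stmt}

\begin{pf}
Let $F$ be the quotient of $H^*(PG)$ by its torsion. By (4.3) the dimension of the $\delta_p$--cohomology equals the rank of $F$. Therefore $H^*(PG)$ has no element of order $p^2$, assertion i) holds, and $r_p$ identifies the ring $F/pF$ with the $\delta_p$--cohomology \cite[Section 3.E]{H}.

For a compact connected Lie group the ring $F$ is exterior on odd generators, by the theorem of Hopf and Borel \cite{B2}. Call them $u_{2s-1}$, $s\in D(G)$. The elements (4.3) generate $F/pF$, so the one of degree $2s-1$ is $\pm u_{2s-1}$ plus a decomposable element. Change the sign of $u_{2s-1}$ to suit $p=3$, and add a decomposable element chosen by the Chinese remainder theorem. We get exterior generators of $F$ that agree with (4.3) for both primes.

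Lift them to $H^*(PG)$. Their reductions differ from (4.3) by elements of $\im\delta_p$, which by i) can be removed by subtracting $p$--torsion classes. The two corrections do not interfere, since $r_2\sigma_3=r_3\sigma_2=0$.
\end{pf}

For $I\subseteq T$ put $\zeta_I=\prod_{t\in I}\zeta_{2t-1}$ and $\C_I=\beta_p\zeta_I$. By Lemma 4.4 i) we may identify a $p$--torsion class with its reduction. Thus $\C_\emptyset=0$ and $\C_{\{t\}}=x_t$.

\begin{stmt}{Lemma 4.5}
$\im\delta_p=V\otimes\Delta(z_d)_{d\in L}$, where $V$ is the $S$--module with generators $\C_I$, $\emptyset\ne I\subseteq T$, and defining relations
\[
\mathcal D_I=\sum_{t\in I}\pm\,x_t\,\C_{I\setminus t}\quad(|I|\ge2),\qquad \mathcal R_I=\Bigl(\prod_{t\in I}x_t^{k_t-1}\Bigr)\C_I .
\]
The signs are those in $\delta_p\zeta_I=\sum_{t\in I}\pm x_t\zeta_{I\setminus t}$.
\end{stmt}

\begin{pf}
Let $W$ be the free $S$--module on the $\zeta_I$, and let $V=\delta_pW$. The map $\delta_p:W\to V$ is $S$--linear. By (4.3) its kernel is generated by the $\delta_p\zeta_I$ and the $(\prod_{t\in I}x_t^{k_t-1})\zeta_I$. These give the two families of relations.
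\end{pf}

For $(PE_7,2)$ put $x_{17}=0$, and let $\triangle$ denote symmetric difference. Then (4.2) gives
\begin{equation}
\zeta_K\zeta_J=\Bigl(\prod_{s\in K\cap J}x_{2s-1}\Bigr)\zeta_{K\triangle J}.\tag{4.4}
\end{equation}
Since $\C_I\C_J=\delta_2(\C_I\zeta_J)$, the following elements vanish as well:
\[
\mathcal S_{I,J}=\C_I\C_J+\sum_{t\in I}x_t\Bigl(\prod_{s\in(I\setminus t)\cap J}x_{2s-1}\Bigr)\C_{(I\setminus t)\triangle J}.
\]

\begin{stmt}{Theorem 4.6}
i) With $\C=\C_{\{1,4\}}$,
\begin{align*}
H^*(PE_6)&=\Delta(\rho_3)\otimes\Lambda(\rho_9,\rho_{11},\rho_{15},\rho_{17},\rho_{23})\oplus\sigma_2(PE_6)\oplus\sigma_3(PE_6),\\
\sigma_2(PE_6)&=\F_2[x_3]^+/\id{x_3^2}\otimes\Delta(\rho_3)\otimes\Lambda(\rho_9,\rho_{15},\rho_{17},\rho_{23}),\\
\sigma_3(PE_6)&=\frac{\F_3[\omega,x_4,\C]^+}{\id{\omega^9,\ x_4^3,\ \C^2,\ \omega^8x_4^2\C}}\otimes\Lambda(\rho_3,\rho_9,\rho_{11},\rho_{15}).
\end{align*}
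The remaining products are given by $\rho_3^2=x_3$, $x_3\rho_{11}=0$ and
\begin{align*}
\omega\rho_{17}&=0,& x_4\rho_{17}&=-\omega^8\C,&\C\rho_{17}&=0,\\
\omega\rho_{23}&=x_4^2\C,& x_4\rho_{23}&=0,&\C\rho_{23}&=0.
\end{align*}

ii) With $I,J\subseteq\{1,3,5,9\}$ and $|I|,|J|\ge2$,
\begin{align*}
H^*(PE_7)&=\Lambda(\rho_3,\rho_{11},\rho_{15},\rho_{19},\rho_{23},\rho_{27},\rho_{35})\oplus\sigma_2(PE_7)\oplus\sigma_3(PE_7),\\
\sigma_2(PE_7)&=\frac{\F_2[\omega,x_3,x_5,x_9,\C_I]^+}{\id{\omega^2,x_3^2,x_5^2,x_9^2,\mathcal D_I,\mathcal R_I,\mathcal S_{I,J}}}\otimes\Lambda(\rho_{15},\rho_{23},\rho_{27}),\\
\sigma_3(PE_7)&=\F_3[x_4]^+/\id{x_4^3}\otimes\Lambda(\rho_3,\rho_{11},\rho_{15},\rho_{19},\rho_{27},\rho_{35}).
\end{align*}
The remaining products are given by $x_4\rho_{23}=0$ and, for $t\in\{1,3,5,9\}$ and $K\subseteq\{1,3,5,9\}$, by
\[
\rho_{4t-1}\,\C_K=\begin{cases}x_t\,\C_{K\cup\{t\}}&\text{if }t\notin K,\\ x_t\,x_{2t-1}\,\C_{K\setminus t}&\text{if }t\in K.\end{cases}
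\]
\end{stmt}

\begin{pf}
By Lemmas 4.4 and 4.5 we have $\sigma_p=V\otimes\Delta(\rho_d)_{d\in L}$. In each of the four cases the first tensor factor displayed above maps onto $V$. By the relations $\C^2$ and $\mathcal S_{I,J}$, this factor is spanned over $S$ by the $\C_K$, singletons included, and these satisfy the defining relations of Lemma 4.5. So the map is an isomorphism.

The square of an odd class is $2$--torsion, and a product with a factor in $\sigma_p$ lies in $\sigma_p$. By Lemma 4.4 all remaining products can therefore be computed in (4.1), with each $\rho_{2s-1}$ replaced by the corresponding element of (4.3).

For $p=2$ these elements have square zero, except for $z_3^2=x_3$ in $PE_6$. The relations $x_3\rho_{11}=0$ in $PE_6$ and $x_4\rho_{23}=0$ in both groups come from $x_t^{k_t}=0$. For $(PE_6,3)$ substitute
\[
\rho_{17}=\omega^8\zeta_1,\qquad\rho_{23}=x_4^2\zeta_7,\qquad\C=\omega\zeta_7-x_4\zeta_1
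\]
to obtain the six displayed products. For $(PE_7,2)$ the element $\rho_{4t-1}=x_t\zeta_{2t-1}$ is a cocycle. Hence $\rho_{4t-1}\C_K=x_t\,\delta_2(\zeta_{2t-1}\zeta_K)$, which is evaluated by (4.4).
\end{pf}

\section{Historical remarks}

Theorems 3.1, 3.2 and 4.6 are Duan's Theorems 4.7 and 4.12, together with his Proposition 4.8. In his formula for $\sigma_p(PSU(n))$ the relations $\omega\theta(\gamma_I)$ are to be read $p$--locally, where they correspond to our $\omega\vartheta_I$. We have kept his names for the generators, but we define them without Schubert classes and do not reprove their Schubert description. The statements differ from those of \cite{D1} in three places.

\begin{quote}
a) In \cite{D1} all odd generators of $H^*(PSp(n))$ have square zero. This fails for even $n$. For $PSp(2)=SO(5)$ one has $H^3=\Z$, and the relation $\rho_3^2=\omega^3\ne0$ agrees with the computation of $H^*(SO(5))$ in \cite[Section 3.E]{H}.

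b) In \cite{D1} the class $\rho_{17}$ is listed among the exterior generators of $\sigma_3(PE_6)$, subject only to $\omega\rho_{17}=0$. The relations for $x_4\rho_{17}$ and $\C\rho_{17}$ must be added. Our formula for $\sigma_3(PE_6)$ agrees with the one for $\im\delta_3$ in \cite[Lemma 4.10]{D1}.

c) In \cite{D1} the product $\rho_{4t-1}\C_K$ in $PE_7$ is said to vanish for $t\in K$. This can fail for $t=3,5$, because $\zeta_5^2=x_5$ and $\zeta_9^2=x_9$. For example, $\rho_{11}\C_{\{1,3\}}=\omega x_3x_5\ne0$.
\end{quote}

The mod $p$ cohomology of the classical adjoint groups is due to Borel \cite{B2} and to Baum and Browder \cite{BB}. The fibration $PG\to BS^1$ and the binomial coefficients in (2.2) go back to these papers, and Lemma 2.1 is an integral relative of the coproduct formulas of \cite{BB}. Gugenheim and May \cite{GM} identified the additive cohomology of such homogeneous spaces with a torsion product. Franz \cite{F} showed that the identification is multiplicative when $2$ is invertible, which leaves out the $2$--torsion considered here. Duan returned to $PSU(n)$ in \cite{D2}, again by means of the spectral sequence of $G\to G/T$, and obtained a recurrence for $\theta$.

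From \cite{D1} we have taken the use of the circle bundle $C$, the shape of the syzygies $P_{p^s}$, and the ideas behind parts i) and iii) of Theorem 2.3. The new step is part ii), together with Lemmas 2.1 and 2.2. It takes place in $H^*(PG)$ itself, so that no extension problem arises. We have not found it, or the closed formula (3.3), in the literature.

The algebras in Lemmas 4.2 and 4.3 were determined by Kono \cite{Ko} and by Ishitoya, Kono and Toda \cite{IKT}. We included proofs in order to obtain the Bocksteins and to assume nothing about the adjoint groups. The first half of the proof of Lemma 4.2 is an instance of Browder's analysis of coverings of $H$--spaces \cite{Br}. As far as we recall, the use of a subgroup $SU(2)$ containing the center of $E_7$ also occurs in the literature surrounding \cite{IKT}, and we claim no novelty for it. The passage to integer coefficients in Section 4.3 follows Duan and Zhao \cite{DZ}, and Lemma 4.5 is their Theorem 2.1.

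\end{document}
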